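\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ellbin}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\begin{document}
\title[Commuting matrices and the elliptic $U(2)$ quantum group]
{Commuting bidiagonal matrices and corepresentations of the
elliptic $U(2)$ quantum group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Koelink, van Norden and
Rosengren for the matrix elements of the $(N+1)$-dimensional
corepresentations of the elliptic $U(2)$ quantum group. Two of the
generators are arranged in a commuting family of bidiagonal matrices.
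Multiplying these matrices in two different orders and comparing one
entry gives the formula, including its coefficients, without any
inductive computation.
\end{abstract}
\maketitle

\section{Introduction}

The face model of Andrews, Baxter and Forrester \cite{ABF} is governed
by an elliptic $R$-matrix which depends on a spectral and a dynamical
parameter. Two kinds of objects have grown out of this $R$-matrix.
Fusion \cite{DJMO} produces the elliptic $6j$-symbols, which Frenkel
and Turaev \cite{FT} recognized as elliptic hypergeometric series. The
$RLL$-relations produce an elliptic quantum group, studied by Felder
and Varchenko \cite{FV} and placed in the framework of $\h$-Hopf
algebroids by Etingof and Varchenko \cite{EV}.

Koelink, van Norden and Rosengren \cite{KNR} connected the two. Their
main result, \cite[Theorem 3.4]{KNR}, computes the matrix elements of
a family of finite-dimensional corepresentations of the quantum group.
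From it they go on to obtain ${}_{10}\omega_9$-series and their
bi-orthogonality relations. The same formula is used by Koelink and
van Norden \cite{KN} to compute pairings of matrix elements, and
corepresentations with generic spectral parameters are treated by
Rosengren \cite{R}.

The difficulty in the theorem lies in a binomial formula. It states
that a sum of $\binom nl$ words in two generators $\alpha$ and $\beta$
is a multiple of a single word; see \cite{S} for a related elliptic
binomial theorem in a different algebra. The proof in \cite{KNR}, which
is the only one known to us, consists of two inductions. The first
gives a rule for moving $\alpha$ through a string of $\beta$'s. The
second starts from the explicit coefficients and verifies a Pascal-type
recursion for them, using that rule twice, once in each direction.

The purpose of this note is to prove the same theorem in a simpler way.
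We write down bidiagonal matrices $M(u)$, with $\beta$'s on the
diagonal and $\alpha$'s above it, and check that they commute. This
involves words of length two only, and one application of the addition
formula for theta functions. We then read off the $(m,n)$ entry of
\[
M(0)\cdots M(n-1)=M(m)\cdots M(n-1)\,M(0)\cdots M(m-1).
\]
On the left all words have the same coefficient, and on the right only
one word survives. This is the binomial formula. No rule for commuting
strings and no recursion is needed, and the coefficient comes out of
the argument instead of being put in.

The statements of Lemma \ref{lem:binomial} and Theorem \ref{thm:main}
are due to \cite{KNR}, as is the easy step from the former to the
latter. Our contribution is the proof of Lemma \ref{lem:binomial}. The
matrices $M(u)$ are modelled on the evaluation modules of \cite{FV},
see Remark \ref{rem:origin}. That all paths contribute equally when the
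spectral parameters form a geometric progression is a familiar
principle from fusion \cite{DJMO}.

Section 2 lists the defining relations that we use, and Section 3
contains the proof. Apart from these relations, the only result taken
from the literature is the addition formula.

\medskip
\noindent{\bf Notation:} As in \cite{KNR}, we fix generic $0<p,q<1$;
all we need is that $q^{2n}\notin p^{\Z}$ for integers $n\neq0$. Put
\[
\theta(z)=\prod_{j\geq0}(1-zp^j)(1-p^{j+1}/z),\qquad
(a)_n=\prod_{i=0}^{n-1}\theta(aq^{2i}),\qquad
\ellbin nl=\prod_{i=1}^l\frac{\theta(q^{2(n-l+i)})}{\theta(q^{2i})}.
\]
We compute with the entire function
\[
[x]=q^{-x}\theta(q^{2x}).
\]
It is odd, and among the integers it vanishes only at $0$. Writing
$[x\pm y]=[x+y][x-y]$, the addition formula \cite[\S 11.4]{GR} reads
\begin{equation}\label{eq:add}
[r_1\pm r_2][r_3\pm r_4]
=[r_1\pm r_4][r_3\pm r_2]+[r_1\pm r_3][r_2\pm r_4].
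\end{equation}
Empty products equal $1$.

\section{The elliptic $U(2)$ quantum group}

The $\h$-Hopf algebroid $\F=\F_R(U(2))$ of \cite[\S 2.2]{KNR} contains
generators $\alpha(z)$, $\beta(z)$, $\gamma(z)$, $\delta(z)$, for
$z\in\C^\times$, and two copies $f(\lambda)$, $f(\mu)$ of the field of
meromorphic functions on $\C$. Its determinant, antipode and
$*$-structure play no role here. We fix $z$ and abbreviate
\[
\alpha_u=\alpha(q^{2u}z),\quad \beta_u=\beta(q^{2u}z),\quad
\gamma_u=\gamma(q^{2u}z),\quad \delta_u=\delta(q^{2u}z),\qquad u\in\Z.
\]
At spectral parameter $q^{2w}$, the non-trivial entries of the
$R$-matrix are
\begin{align*}
a(\mu,w)&=\frac{[w][\mu+2]}{[w+1][\mu+1]},&
b(\mu,w)&=\frac{[1][\mu+1-w]}{[w+1][\mu+1]},\\
c(\mu,w)&=\frac{[1][\mu+1+w]}{[w+1][\mu+1]},&
d(\mu,w)&=\frac{[w][\mu]}{[w+1][\mu+1]}.
\end{align*}
The defining relations of $\F$ include
\begin{gather}
\alpha_uf(\mu)=f(\mu-1)\alpha_u,\qquad
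\beta_uf(\mu)=f(\mu+1)\beta_u,\label{eq:shift}\\
\alpha_u\alpha_v=\alpha_v\alpha_u,\qquad
\beta_u\beta_v=\beta_v\beta_u,\label{eq:comm}
\end{gather}
and, for $w=u-v\neq-1$,
\begin{align}
&\begin{aligned}
\alpha_u\beta_v&=a(\mu,w)\beta_v\alpha_u+c(\mu,w)\alpha_v\beta_u,\\
\beta_u\alpha_v&=b(\mu,w)\beta_v\alpha_u+d(\mu,w)\alpha_v\beta_u,
\end{aligned}\label{eq:row}\\
&\begin{aligned}
\gamma_v\alpha_u&=a(\lambda,w)\alpha_u\gamma_v+b(\lambda,w)\gamma_u\alpha_v,\\
\alpha_v\gamma_u&=c(\lambda,w)\alpha_u\gamma_v+d(\lambda,w)\gamma_u\alpha_v.
\end{aligned}\label{eq:col}
\end{align}
They also include \eqref{eq:shift}--\eqref{eq:row} with
$(\alpha,\beta)$ replaced by $(\gamma,\delta)$. The comultiplication
is an algebra homomorphism $\Delta:\F\to\F\tilde\otimes\F$ into the
matrix tensor product, where multiplication is performed leg by leg,
and
\begin{equation}\label{eq:Delta}
\Delta(\alpha_u)=\alpha_u\otimes\alpha_u+\beta_u\otimes\gamma_u,\qquad
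\Delta(\gamma_u)=\gamma_u\otimes\alpha_u+\delta_u\otimes\gamma_u.
\end{equation}

We use \eqref{eq:row} and \eqref{eq:col} only through two consequences.
At $w=1$ we have $a=c$ and $b=d$, so \eqref{eq:col} gives
\begin{equation}\label{eq:sort}
\alpha_v\gamma_{v+1}=\gamma_v\alpha_{v+1}.
\end{equation}
Next, clearing denominators in the first line of \eqref{eq:row} gives
\begin{equation}\label{eq:exch}
[u-v+1][\mu+1]\,\alpha_u\beta_v
=[u-v][\mu+2]\,\beta_v\alpha_u+[1][\mu+1+u-v]\,\alpha_v\beta_u.
\end{equation}
This holds for all $u,v\in\Z$. Indeed, in the remaining case $v=u+1$ it
says that $[\mu]\alpha_{u+1}\beta_u=[\mu+2]\beta_{u+1}\alpha_u$, which
follows by comparing the two lines of \eqref{eq:row} at $w=1$.

\section{Corepresentations and their matrix elements}

For a non-negative integer $N$, the corepresentation $V^N$ of
\cite{KNR} is spanned, over the functions of $\lambda$, by
\begin{equation}\label{eq:vk}
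v_k(z)=\gamma_0\cdots\gamma_{N-k-1}\,\alpha_{N-k}\cdots\alpha_{N-1},
\qquad 0\leq k\leq N,
\end{equation}
and the coaction is $\Delta$. We compute $\Delta(v_k(z))$ after two
lemmas.

\begin{lemma}\label{lem:commute}
Fix $n\geq0$. For $u\in\Z$, let $M(u)$ be the matrix over $\F$, with
rows and columns indexed by $0,\dots,n$, whose entries are
\[
M(u)_{s,s}=[s-u]\,\beta_u,\qquad M(u)_{s,s+1}=[\mu+1+s-u]\,\alpha_u,
\]
and zero otherwise. Then $M(u)M(v)=M(v)M(u)$.
\end{lemma}

\begin{proof}
Let $u\neq v$ and put $x=s-u$, $y=s-v$. By \eqref{eq:shift}, the
entries of $M(u)M(v)$ in positions $(s,s)$, $(s,s+2)$ and $(s,s+1)$ are
\begin{gather*}
[x][y]\,\beta_u\beta_v,\qquad [\mu+1+x][\mu+1+y]\,\alpha_u\alpha_v,\\
P=[x][\mu+2+y]\,\beta_u\alpha_v+[\mu+1+x][y+1]\,\alpha_u\beta_v,
\end{gather*}
and all other entries vanish. The first two are symmetric in $u$ and
$v$ by \eqref{eq:comm}. In $P$ we substitute
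\[
[x-y][\mu+2]\,\beta_u\alpha_v
=[x-y+1][\mu+1]\,\alpha_v\beta_u-[1][\mu+1+x-y]\,\alpha_u\beta_v,
\]
which is \eqref{eq:exch} with $u$ and $v$ interchanged. The two
resulting multiples of $\alpha_u\beta_v$ combine by means of
\begin{multline*}
[\mu+2+y][\mu+1+x-y][x][1]\\
=[\mu+1+x][\mu+2][y+1][x-y]+[\mu+2+x][\mu+1][y][y-x+1],
\end{multline*}
which is \eqref{eq:add} for
$(r_1,r_2,r_3,r_4)=(\mu+\frac{x+3}2,\,y+\frac{1-x}2,\,\frac{x+1}2,\,\frac{x-1}2)$.
We get
\[
\frac{[x-y][\mu+2]}{[\mu+1]}\,P
=[x][\mu+2+y][x-y+1]\,\alpha_v\beta_u
-[y][\mu+2+x][y-x+1]\,\alpha_u\beta_v.
\]
Interchanging $u$ and $v$ changes the sign of the right-hand side and
of $[x-y]\neq0$. Hence $P$ is symmetric as well.
\end{proof}

\begin{lemma}\label{lem:binomial}
Let $n=l+m$ with $l,m\geq0$. Let $W_{nl}(z)$ be the sum of all words
$\xi_0\xi_1\cdots\xi_{n-1}$, $\xi_u\in\{\alpha_u,\beta_u\}$, that
contain exactly $l$ letters $\alpha$. Then
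\[
W_{nl}(z)=C_{nl}(\mu)\,\alpha_m\cdots\alpha_{n-1}\,\beta_0\cdots\beta_{m-1},
\qquad
C_{nl}(\mu)=\ellbin nl
\frac{(q^{2(\mu-l+2)})_l}{(q^{2(\mu+n-2l+2)})_l}.
\]
The same holds with $(\alpha,\beta)$ replaced by $(\gamma,\delta)$.
\end{lemma}

\begin{proof}
We compare the $(m,n)$ entries in the identity
\[
M(0)\cdots M(n-1)=M(m)\cdots M(n-1)\,M(0)\cdots M(m-1),
\]
which holds by Lemma \ref{lem:commute}. When a product is expanded,
each $\alpha$ raises the matrix index by one and each $\beta$ leaves it
fixed. So both entries are sums over words with $l$ letters $\alpha$
and $m$ letters $\beta$.

On the left, a letter preceded by $i$ letters $\alpha$ and $j$ letters
$\beta$ comes from row $s=m+i$ of $M(u)$ with $u=i+j$, so that
$s-u=m-j$. If it is a $\beta$, it carries the factor $[m-j]$. If it is
an $\alpha$, it carries $[\mu+1+m-j]$, which by \eqref{eq:shift} becomes
$[\mu+1+m-i]$ when moved to the front of the word. Thus every word has
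the same coefficient, and the entry equals
\[
\prod_{j=0}^{m-1}[m-j]\,\prod_{i=0}^{l-1}[\mu+1+m-i]\;W_{nl}(z).
\]

On the right, since $M(s)_{s,s}=0$, the factors $M(m),\dots,M(n-1)$ must
raise the index step by step from $m$ to $n$, where it then stays. The
entry is therefore the single term
\[
\prod_{j=0}^{m-1}[n-j]\,\prod_{i=0}^{l-1}[\mu+1-i]\;
\alpha_m\cdots\alpha_{n-1}\,\beta_0\cdots\beta_{m-1}.
\]
The quotient of the two coefficients is $C_{nl}(\mu)$, because
\[
\prod_{j=0}^{m-1}\frac{[n-j]}{[m-j]}=q^{-lm}\ellbin nl,\qquad
\prod_{i=0}^{l-1}\frac{[\mu+1-i]}{[\mu+1+m-i]}
=q^{lm}\frac{(q^{2(\mu-l+2)})_l}{(q^{2(\mu+m-l+2)})_l}.
\]
Both lemmas rest on \eqref{eq:shift}--\eqref{eq:row} alone, so they
also apply to $(\gamma,\delta)$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.4]{KNR}}]\label{thm:main}
For $0\leq k\leq N$ we have
\[
\Delta(v_k(z))=\sum_{j=0}^N t^N_{kj}(\mu,z)\otimes v_j(z),
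\]
where
\begin{align*}
t^N_{kj}(\mu,z)={}&\sum_{l=\max(0,k+j-N)}^{\min(k,j)}
\ellbin kl\ellbin{N-k}{j-l}
\frac{(q^{2(\mu+N-k-2j+l+2)})_l}{(q^{2(\mu+N-2j+2)})_l}
\frac{(q^{2(\mu+l-j+2)})_{j-l}}{(q^{2(\mu+N-2j-k+2l+2)})_{j-l}}\\
&\times\gamma(q^{2(N-k-1)}z)\cdots\gamma(q^{2(N-j-k+l)}z)\,
\delta(q^{2(N-j-k+l-1)}z)\cdots\delta(z)\\
&\times\alpha(q^{2(N-1)}z)\cdots\alpha(q^{2(N-l)}z)\,
\beta(q^{2(N-l-1)}z)\cdots\beta(q^{2(N-k)}z).
\end{align*}
\end{thm}

\begin{proof}
Apply \eqref{eq:Delta} to each factor of \eqref{eq:vk} and multiply
out. In each term the right leg is a word in $\alpha$ and $\gamma$ with
indices $0,\dots,N-1$ in increasing order. By \eqref{eq:sort} it equals
$v_j(z)$, where $j$ is its number of letters $\alpha$. The left leg is
a word of length $N-k$ in $\gamma,\delta$ followed by a word of length
$k$ in $\alpha,\beta$, and it contains $j$ letters $\gamma$ or $\alpha$
in total. Sorting the left legs by their number $l$ of letters
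$\alpha$, we obtain the required expansion with
\[
t^N_{kj}(\mu,z)=\sum_{l=\max(0,k+j-N)}^{\min(k,j)}
W'_{N-k,j-l}(z)\,W_{kl}(q^{2(N-k)}z),
\]
where $W'$ denotes $W$ formed from $(\gamma,\delta)$.

Now insert Lemma \ref{lem:binomial} for both factors. Moving
$C_{kl}(\mu)$ to the left, past $j-l$ letters $\gamma$ and $N-k-j+l$
letters $\delta$, gives the coefficient
\[
C_{N-k,j-l}(\mu)\,C_{kl}(\mu+N-k-2j+2l),
\]
which is the one in the statement. By \eqref{eq:comm} and its analogue
for $(\gamma,\delta)$, each of the four blocks of generators may be
written in decreasing order.
\end{proof}

\begin{remark}\label{rem:origin}
The following explains the choice of $M(u)$; it is not used in the
proof. The elements
$\Delta(\beta_u)=\alpha_u\otimes\beta_u+\beta_u\otimes\delta_u$ commute,
since the $\beta_u$ do. In an evaluation module of Felder and Varchenko
\cite[\S 4]{FV}, $\delta$ acts diagonally and $\beta$ moves each basis
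vector to the next. Letting the right leg act there turns
$\Delta(\beta_u)$ into a bidiagonal matrix. The numerator of each entry
contains just one theta function that depends on $u$. Keeping only
these factors leads, after a change of variables, to $M(u)$.
\end{remark}

\end{document}
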